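\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Lamp}{\mathrm{Lamp}(\mathbb{Z})}
\newcommand{\Hyp}{\mathcal{H}}

\title{Polynomial hyperbolicity through crosses and medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short and elementary proof of Genevois's theorem that a cocompact special group is $\mathrm{lin}$-polynomially hyperbolic exactly when it has no subgroup isomorphic to $\F \times \F$, together with all the other equivalences of that theorem. The argument also sharpens the underlying obstruction: if the lamplighter graph is $\eta$-polynomially hyperbolic, then $\eta$ grows at least exponentially.
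\end{abstract}

\tableofcontents

\section{Introduction}

Every graph maps to a hyperbolic space, for instance to a point. One may therefore measure how far a graph is from being hyperbolic by asking how large the coarse fibres of such a map have to be. Genevois \cite{Gen26} made this precise as follows.

\begin{definition}\label{def:Poly}
Let $\eta : [0,+\infty) \to [0,+\infty)$ be non-decreasing. A locally finite graph $X$ is \emph{$\eta$-polynomially hyperbolic} if one can find a hyperbolic space $Z$, a Lipschitz map $\varphi : X \to Z$, and a constant $C \geq 1$ such that
\begin{equation}\label{eq:Gentle}
|B(p,R_1) \cap \varphi^{-1}(B(q,R_2))| \leq C (CR_1)^{\eta(CR_2)}
\end{equation}
for all $p \in X$, $q \in Z$, $R_1 \geq 1$, and $R_2 \geq 0$. The prefix $\mathrm{lin}$ means that $\eta(t)=t$, and the prefix $\mathrm{pol}$ that $\eta$ can be chosen to be a polynomial.\footnote{We discard the radii $R_1<1$ because the right-hand side of \eqref{eq:Gentle} degenerates at $R_1=0$. Requiring $\eta$ to be non-decreasing is harmless, since every polynomial is bounded above on $[0,+\infty)$ by a non-decreasing one.}
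\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{Gen26}. It concerns \emph{cocompact special groups}, i.e.\ fundamental groups of compact special cube complexes \cite{HW08}, and the lamplighter graph $\Lamp$, a Cayley graph of $\mathbb{Z}_2 \wr \mathbb{Z}$.

\begin{thm}[{\cite[Theorem~1.4]{Gen26}}]\label{thm:Special}
For a cocompact special group $G$, the six conditions below are equivalent:
\begin{itemize}
	\item[(i)] some subgroup of $G$ is isomorphic to $\F \times \F$;
	\item[(ii)] some undistorted subgroup of $G$ is isomorphic to $\F \times \F$;
	\item[(iii)] there is a quasi-isometric embedding $\F \times \F \to G$;
	\item[(iv)] there is a quasi-isometric embedding $\Lamp \to G$;
	\item[(v)] $G$ fails to be $\mathrm{pol}$-polynomially hyperbolic;
	\item[(vi)] $G$ fails to be $\mathrm{lin}$-polynomially hyperbolic.
\end{itemize}
\end{thm}

In particular, (i) is a quasi-isometry invariant within this class of groups. One half of the theorem is the fact that $\Lamp$ is not $\mathrm{pol}$-polynomially hyperbolic \cite[Theorem~1.3]{Gen26}. We obtain it in a stronger form:

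\begin{thm}\label{thm:Lamp}
If $\Lamp$ or $\F \times \F$ is $\eta$-polynomially hyperbolic, then there exists $\epsilon>0$ such that $\eta(t) \geq e^{\epsilon t}$ for all large $t$.
\end{thm}

This is optimal, since an exponential $\eta$ works for every graph of bounded degree \cite[Section~2]{Gen26}. As pointed out in \cite[Section~3]{Gen26}, the original argument does not exclude all subexponential functions.

Let us compare the two proofs. In \cite{Gen26}, the obstruction develops an idea of Hume and Sisto \cite{HS17}. One uses an embedded tree to find two vertices with distant images, connects them by many almost disjoint paths, and balances three polylogarithmic scales. Here, we only observe that a ball of radius $6n$ in $\Lamp$ contains a grid with $2^n$ rows and $2^n$ columns. The \emph{crosses} of this grid, each made of a row and a column, pairwise intersect. By a Helly-type argument, their images in a hyperbolic space all meet one ball of radius $O(\log n)$, and Theorem~\ref{thm:Lamp} follows.

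For the other half, we keep Genevois's strategy of coning off convex subgraphs of polynomial growth. In \cite{Gen26}, the estimate \eqref{eq:Gentle} goes through syllabic collections, parallel pairs, a shortening process for paths, and the formalism of legal words from \cite{Gen21a}. The hyperbolicity of the cone-off is imported from earlier work, where it rests on disc diagrams, staircases, and a criterion of Bowditch (see \cite{Gen25}). The implication $(i) \Rightarrow (ii)$ uses a theorem of Carr \cite{Car15}. Here, adjacency in the cone-off depends only on the element $x^{-1}y$ of an ambient right-angled Artin group. This makes median projections $1$-Lipschitz, from which \eqref{eq:Gentle} is immediate. Two such projections show that triangles are thin unless (ii) holds, and $(i) \Rightarrow (ii)$ needs no separate proof.

Our proofs use no statement from the articles just mentioned. They rely on the Haglund--Wise embedding, the Milnor--\v{S}varc lemma, and textbook facts about hyperplanes and actions on trees, recalled in Section~\ref{section:RAAG}. We do not revisit the companion theorem on graph products \cite[Theorem~1.8]{Gen26}. Other obstructions to embedding products of free groups can be found in \cite{BBP26}, for right-angled Artin groups, and in \cite{HS26}, which treats any number of factors in hierarchically hyperbolic spaces by means of asymptotic cones and geometric analysis.

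\section{A Helly-type obstruction}

In this section, we fix our conventions and prove the criterion behind Theorem~\ref{thm:Lamp}.

Graphs are connected and identified with their vertex-sets, endowed with the path metric. Balls are closed. We write $(x|y)_w := \frac{1}{2}(d(w,x)+d(w,y)-d(x,y))$, and call a metric space \emph{$\delta$-hyperbolic} if
$$(x|y)_w \geq \min \{ (x|z)_w, (z|y)_w \} - \delta \quad \text{for all points } w,x,y,z.$$
Following \cite{BST12}, a map between graphs is \emph{regular} if, for some $M \geq 1$, it is $M$-Lipschitz and its fibres have at most $M$ elements. Examples are quasi-isometric embeddings between graphs of bounded degree and inclusions between finitely generated groups, distorted or not. Precomposing $\varphi$ with such a map preserves \eqref{eq:Gentle}, with $M^2C$ in place of $C$. Hence:

\begin{fact}\label{fact:Regular}
If $X' \to X$ is regular and $X$ is $\eta$-polynomially hyperbolic, then so is $X'$.
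\end{fact}

Our criterion is a version of the Helly property for quasiconvex subsets of hyperbolic spaces; see \cite{CDV17} and \cite[Section~6]{BF21}. We combine the usual proof of that property with Gromov's logarithmic estimate \cite{Gro87}.

\begin{prop}\label{prop:Helly}
Let $\varphi : X \to Z$ be an $L$-Lipschitz map from a graph to a $\delta$-hyperbolic space, and let $k \geq 0$ be an integer. Let $\mathcal{K}$ be a finite collection of pairwise intersecting finite subgraphs of $X$. Assume that any two vertices of any $K \in \mathcal{K}$ are connected inside $K$ by a path of length $\leq 2^k$. Then some ball of radius $L+2(k+1)\delta$ meets $\varphi(K)$ for every $K \in \mathcal{K}$.
\end{prop}

\begin{proof}
Set $D:=L/2+k\delta$. For all $K \in \mathcal{K}$, $a,b \in \varphi(K)$, and $z \in Z$, we have
\begin{equation}\label{eq:Log}
(a|b)_z \geq d(z,\varphi(K)) - D.
\end{equation}
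Indeed, this holds with $L/2$ in place of $D$ for the images of two equal or adjacent vertices of $K$, and each doubling of the length of the path costs $\delta$.

Fix $o \in Z$. Choose $K_0 \in \mathcal{K}$ maximising $d(o,\varphi(K_0))$, and let $q$ be a point of $\varphi(K_0)$ closest to $o$. Given $K \in \mathcal{K}$, set $r:=d(q,\varphi(K))$. Pick $a \in \varphi(K \cap K_0)$, and pick $b \in \varphi(K)$ with $d(o,b) \leq d(o,q)$. By \eqref{eq:Log} for $K_0$, by the choice of $b$, and by \eqref{eq:Log} for $K$ respectively,
$$(o|a)_q = d(o,q)-(q|a)_o \leq D, \qquad (o|b)_q \geq \frac{d(q,b)}{2} \geq \frac{r}{2}, \qquad (b|a)_q \geq r-D.$$
Hyperbolicity gives $\min\{r/2,r-D\} \leq D+\delta$, hence $r \leq 2D+2\delta = L+2(k+1)\delta$.
\end{proof}

\section{Application to the lamplighter graph}

This section contains the proof of Theorem~\ref{thm:Lamp}. A vertex of $\Lamp$ is a pair $(S,p)$, made of a finite set $S \subset \mathbb{Z}$ of lit lamps and a position $p \in \mathbb{Z}$. An edge either changes $p$ by $\pm 1$ or switches the lamp at $p$. We first recall a classical observation (see for instance \cite{Woe05}).

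\begin{lemma}\label{lem:Embedding}
There is a quasi-isometric embedding $\Lamp \to \F \times \F$.
\end{lemma}

\begin{proof}
Consider the pairs $(S,p)$ with $S \subset (-\infty,p)$, and connect each of them to $(S \setminus \{p-1\},p-1)$. This defines a $3$-regular tree $T$, which is quasi-isometric to $\F$. Map $\Lamp$ to $T \times T$ by
$$(S,p) \mapsto \big( (S \cap (-\infty,p),\,p), \ ((-S) \cap (-\infty,-p),\,-p) \big).$$
Given $(S,p)$ and $(S',p')$, let $[a,b]$ be the smallest interval containing $(S \triangle S') \cup \{p,p'\}$. The distance between the two vertices lies between $b-a$ and $3(b-a)+1$. The distance between their images is $(p+p'-2a)+(2b-p-p')=2(b-a)$.
\end{proof}

The crosses used below imitate the standard example of a bramble in a square grid, familiar from the theory of tree-width \cite{ST93}.

\begin{proof}[Proof of Theorem~\ref{thm:Lamp}.]
By Fact~\ref{fact:Regular} and Lemma~\ref{lem:Embedding}, it suffices to deal with $\Lamp$. Let $\varphi$ be an $L$-Lipschitz map from $\Lamp$ to a $\delta$-hyperbolic space that satisfies \eqref{eq:Gentle}. Fix $j \geq 1$ and set $n:=2^j$. For $U,V \subset \{1, \ldots, n\}$ and $|p| \leq n$, let $[U,p,V]$ denote the vertex $((-U) \cup V,p)$. Define
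\begin{align*}
\mathrm{Row}(U) &:= \{ [U,p,V] \mid V \subset \{1,\ldots,n\}, \ 0 \leq p \leq n \}, \\
\mathrm{Col}(V) &:= \{ [U,p,V] \mid U \subset \{1,\ldots,n\}, \ -n \leq p \leq 0 \},
\end{align*}
and let the \emph{cross} $K_U$ be the subgraph induced by $\mathrm{Row}(U) \cup \mathrm{Col}(U)$. The $2^n$ crosses have the following properties.
\begin{itemize}
	\item They pairwise intersect, since $[U,0,V] \in K_U \cap K_V$.
	\item A vertex $[U,p,V]$ lies in no cross other than $K_U$ and $K_V$.
	\item Every vertex of $K_U$ is connected to $[U,0,U]$ inside $K_U$ in at most $3n$ steps: walk to $n$ (in the row) or to $-n$ (in the column), then return to $0$ while adjusting the lamps.
	\item They lie in the ball of radius $6n$ centred at $(\emptyset,0)$, since two such sweeps switch all the lamps off.
\end{itemize}
As $6n \leq 2^{j+3}$, Proposition~\ref{prop:Helly} provides a ball of radius $L+2(j+4)\delta$ whose preimage meets every cross. This preimage contains at least $2^{n-1}$ vertices of $B((\emptyset,0),6n)$. So \eqref{eq:Gentle} yields $2^{n-1} \leq C(6Cn)^{\eta(cj)}$ for some $c>0$ independent of $j$. In other words,
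$$\eta(cj) \geq \frac{2^j-1-\log_2 C}{j+\log_2(6C)},$$
which exceeds $2^{j/2}$ for large $j$. Since $\eta$ is non-decreasing, the theorem follows.
\end{proof}

\section{Application to cocompact special groups}

Our goal in this section is the following statement, from which Theorem~\ref{thm:Special} will be deduced in Section~\ref{section:Proof}.

\begin{prop}\label{prop:Lin}
A cocompact special group with no undistorted subgroup isomorphic to $\F \times \F$ is $\mathrm{lin}$-polynomially hyperbolic.
\end{prop}

\subsection{Preliminaries on right-angled Artin groups}\label{section:RAAG}

Let $\Gamma$ be a finite simplicial graph, possibly disconnected. The right-angled Artin group $A=A(\Gamma)$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. We identify $A$ with its Cayley graph, and write $d$ for its metric and $|g|:=d(1,g)$. This graph is the one-skeleton of a CAT(0) cube complex, the universal cover of the Salvetti complex, and each hyperplane cuts it into two halfspaces. Let $\Hyp(x|y)$ be the set of hyperplanes separating $x$ from $y$, and let the \emph{interval} $I(x,y)$ be the union of the geodesics from $x$ to $y$. A subset is \emph{convex} if it contains the interval between any two of its vertices. The following facts are standard; see for instance \cite{Sag95,Che00,Wis12}.
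\begin{itemize}
	\item[(A1)] A path from $x$ to $y$ is a geodesic if and only if it crosses each hyperplane of $\Hyp(x|y)$ once and no other hyperplane. A vertex lies in $I(x,y)$ if and only if no hyperplane separates it from both $x$ and $y$. In particular, $I(x,y)$ has diameter $d(x,y)=|\Hyp(x|y)|$.
	\item[(A2)] Any three vertices $x,y,z$ have a \emph{median}: the unique vertex that lies, for every hyperplane, on the same side as the majority of $x,y,z$. It belongs to $I(x,y)$, $I(y,z)$, and $I(x,z)$. We denote it by $\pi_{x,y}(z)$, so that $\pi_{x,y}$ is a retraction onto $I(x,y)$.
	\item[(A3)] The edges crossing a given hyperplane in a given direction all read the same letter $v^{\pm 1}$, and $v \in V(\Gamma)$ is the \emph{label} of the hyperplane. If two hyperplanes are \emph{transverse}, i.e.\ if each halfspace of one meets each halfspace of the other, then their labels are adjacent in $\Gamma$.
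	\item[(A4)] For $\Lambda \subset V(\Gamma)$, the subgroup $\langle \Lambda \rangle$ is convex. If each vertex of $\Lambda$ is adjacent to each vertex of $\Lambda'$, then $gg'=g'g$ and $|gg'|=|g|+|g'|$ for all $g \in \langle \Lambda \rangle$, $g' \in \langle \Lambda' \rangle$.
\end{itemize}

A compact special cube complex admits a local isometry to the Salvetti complex of a finite graph \cite[Theorem~4.2]{HW08}, and a local isometry lifts to a convex embedding between universal covers (see \cite{Wis12}). This gives the only property of special groups that we need:

\begin{thm}[Haglund--Wise]\label{thm:HW}
Every cocompact special group is isomorphic to a subgroup $G$ of some $A(\Gamma)$ that preserves a non-empty convex subgraph $X \subset A(\Gamma)$ and has finitely many orbits of vertices in $X$.
\end{thm}

We also need a weak Tits alternative. Stronger ones are known \cite{AM15,Car15}, but ours follows from a short induction in the spirit of \cite{AM15}. Recall that a finitely generated group acting without inversions on a tree fixes a vertex, fixes an end, preserves a line, or contains a copy of $\F$ that acts freely \cite[Section~2]{CM87}.

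\begin{lemma}\label{lem:Tits}
A finitely generated subgroup $H \leq A$ is virtually abelian or contains a copy of $\F$ that is undistorted in $A$.
\end{lemma}

\begin{proof}
We argue by induction on $|V(\Gamma)|$, the empty graph being a trivial case. Fix $v \in V(\Gamma)$, set $A':=A(\Gamma \setminus \{v\})$, and let $\rho : A \to A'$ be the retraction killing $v$. If $\rho(H)$ contains a copy of $\F$ undistorted in $A'$, lift a basis to $H$. As $\rho$ is $1$-Lipschitz, the lifts generate a copy of $\F$ undistorted in $A$. So, by induction and after passing to a finite-index subgroup of $H$, we may assume that $\rho(H)$ is abelian.

The group $A$ is an HNN extension of $A'$ with stable letter $v$. Let $T$ be its Bass--Serre tree. If some $\F \leq H$ acts freely on $T$, then its orbit maps are quasi-isometric embeddings. Since the orbit maps $A \to T$ are Lipschitz, this subgroup is undistorted in $A$. Otherwise, a subgroup $H_0 \leq H$ of index $\leq 2$ fixes a vertex or an end. In both cases, every commutator of elements of $H_0$ fixes a vertex, because the signed translation length towards a fixed end is a morphism to $\mathbb{Z}$. Such a commutator lies both in a conjugate of $A'$ and in $\ker(\rho)$, so it is trivial. Hence $H_0$ is abelian.
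\end{proof}

\subsection{A hyperbolic cone-off}

Fix $G \leq A$ and $X \subset A$ as in Theorem~\ref{thm:HW}. For $x \in X$ and $\Lambda \subset V(\Gamma)$, define the \emph{slice}
$$S(x,\Lambda):= \langle \Lambda \rangle \cap x^{-1}X.$$
It is convex and contains $1$. Call a slice \emph{small} if it has polynomial growth, and let $W \subset A$ be the union of the small slices. Since $x^{-1}X$ depends only on the orbit $Gx$, there are finitely many slices. So there exists $N \geq 1$ such that
\begin{equation}\label{eq:Growth}
|W \cap B(1,R)| \leq (NR)^N \quad \text{for every } R \geq 1.
\end{equation}
If $g \in S(x,\Lambda)$, then $g^{-1}S(x,\Lambda)=S(xg,\Lambda)$ is again a slice. Consequently,
\begin{equation}\label{eq:Quotient}
g^{-1}h \in W \quad \text{whenever $g$ and $h$ lie in a common small slice.}
\end{equation}
In particular, $W$ is symmetric. It contains $1$, as $S(x,\emptyset)=\{1\}$.

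Let $Y$ be the graph with the same vertices as $X$ in which two distinct vertices $x,y$ are adjacent when $x^{-1}y \in W$, and let $d_Y$ be its metric. This is a variant of the cone-off used in \cite{Gen26}. The slices $S(x,\{v\}) \subset \langle v \rangle$ are small, so every edge of $X$ is an edge of $Y$. Thus $Y$ is connected and the identity $X \to Y$ is $1$-Lipschitz. Everything will follow from the next two lemmas.

\begin{lemma}\label{lem:Projection}
For all $a,b \in X$, the map $\pi_{a,b} : Y \to Y$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
The map takes its values in $I(a,b) \subset X$. Let $x,y \in X$ be such that $x^{-1}y$ lies in a small slice $S$, and set $x':=\pi_{a,b}(x)$ and $y':=\pi_{a,b}(y)$. By the majority rule, $\Hyp(x'|y') \subset \Hyp(x|y)$.

Again by the majority rule, $\pi_{x,y}(u)$ lies on the side of $u$ for the hyperplanes in $\Hyp(x|y)$, and on the side of $x$ for all the others. So $\pi_{x,y}$ sends an edge crossing a hyperplane of $\Hyp(x|y)$ to an edge crossing the same hyperplane in the same direction. By (A3), it therefore sends a geodesic from $x'$ to $y'$ to a path in $I(x,y)$ reading the same word. Translating by $x^{-1}$, we get $(x')^{-1}y'=g^{-1}h$ for some $g,h \in I(1,x^{-1}y) \subset S$. By \eqref{eq:Quotient}, $d_Y(x',y') \leq 1$.
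\end{proof}

In our second lemma, intervals play the role of geodesics in the cone-off, as they do in \cite{Gen21b,Gen25}.

\begin{lemma}\label{lem:Thin}
Assume that $G$ has no undistorted subgroup isomorphic to $\F \times \F$. For all $x,y,z \in X$, every $p \in I(x,y)$ satisfies $d_Y(p, I(x,z) \cup I(y,z)) \leq 1$.
\end{lemma}

\begin{proof}
Set $a:=\pi_{x,z}(p)$ and $b:=\pi_{y,z}(p)$. Let $\Lambda$ and $\Lambda'$ be the sets of labels of $\Hyp(p|a)$ and $\Hyp(p|b)$. Then $p^{-1}a \in S(p,\Lambda)$ and $p^{-1}b \in S(p,\Lambda')$, so it suffices to show that one of these two slices is small.

A hyperplane in $\Hyp(p|a)$ separates $p$ from both $x$ and $z$. As $p \in I(x,y)$, it separates $\{p,y\}$ from $\{x,z\}$. Likewise, a hyperplane in $\Hyp(p|b)$ separates $\{p,x\}$ from $\{y,z\}$. The vertices $p,x,y,z$ show that two such hyperplanes are transverse. By (A3), each vertex of $\Lambda$ is adjacent to each vertex of $\Lambda'$.

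Suppose that neither slice is small. The group $G':=p^{-1}Gp$ has finitely many orbits in $p^{-1}X$, and an element of $G'$ sending a vertex of $S(p,\Lambda)$ to another one belongs to $\langle \Lambda \rangle$. So $G' \cap \langle \Lambda \rangle$ acts freely and cocompactly on the convex subgraph $S(p,\Lambda)$. By the Milnor--\v{S}varc lemma, this group is finitely generated and does not have polynomial growth. By Lemma~\ref{lem:Tits}, it contains a copy $F$ of $\F$ undistorted in $A$. Similarly, we find such a copy $F'$ in $G' \cap \langle \Lambda' \rangle$. By (A4), $F$ and $F'$ generate a direct product that is undistorted in $A$, and a fortiori in $G' \cong G$. This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lin}.]
An orbit map $G \to X$ is injective and Lipschitz. By Fact~\ref{fact:Regular}, it is enough to prove the two claims below.

\begin{claim}
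The identity $X \to Y$ satisfies \eqref{eq:Gentle} with $\eta(t)=t$ and $C=2N$.
\end{claim}

We count paths, as in \cite[Section~2]{Gen26}. Let $E:=B_X(p,R_1) \cap B_Y(q,R_2)$, which we may assume to contain a vertex $x$. Any $y \in E$ is connected to $x$ by a path of length $\leq 2R_2$ in $Y$. Applying $\pi_{x,y}$ and Lemma~\ref{lem:Projection}, we can take the vertices of this path in $I(x,y)$, whose diameter in $X$ is $d(x,y) \leq 2R_1$. Hence $x^{-1}y$ is a product of $\lfloor 2R_2 \rfloor$ elements of $W \cap B(1,2R_1)$, possibly trivial. By \eqref{eq:Growth}, $|E| \leq (2NR_1)^{2NR_2}$, as claimed.

\begin{claim}
The graph $Y$ is $6$-hyperbolic.
\end{claim}

From now on, distances, balls, and Gromov products are those of $Y$, while intervals remain those of $X$. If $u \in I(x,z)$, then $\pi_{x,u}$ fixes $x$ and sends $z$ to $u$. So Lemma~\ref{lem:Projection} gives $I(x,z) \subset B_Y(x,d_Y(x,z))$ for all $x,z \in X$. Let us deduce that
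\begin{equation}\label{eq:Additive}
d_Y(x,p)+d_Y(p,y) \leq d_Y(x,y)+3 \quad \text{for every } p \in I(x,y).
\end{equation}
Both terms on the left are at most $d_Y(x,y)$. So we may assume that $i:=d_Y(x,p)-2$ is non-negative, and consider the vertex $z$ at distance $i$ from $x$ on a geodesic of $Y$ from $x$ to $y$. Then $p$ lies at distance $\geq 2$ from $I(x,z) \subset B_Y(x,i)$. By Lemma~\ref{lem:Thin}, it lies at distance $\leq 1$ from $I(y,z) \subset B_Y(y,d_Y(x,y)-i)$. This proves \eqref{eq:Additive}.

Next, for all $w,x,y \in X$, we have
\begin{equation}\label{eq:Product}
d_Y(w,I(x,y))-3 \leq (x|y)_w \leq d_Y(w,I(x,y))+3/2.
\end{equation}
The upper bound holds because $(x|y)_w \leq d_Y(w,p)+(x|y)_p$, and $(x|y)_p \leq 3/2$ for $p \in I(x,y)$ by \eqref{eq:Additive}. For the lower bound, let $m \in I(x,y)$ be the median of $w,x,y$. Applying \eqref{eq:Additive} to $m \in I(w,x)$ and to $m \in I(w,y)$, we find
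$$2(x|y)_w \geq 2d_Y(w,m)+d_Y(m,x)+d_Y(m,y)-d_Y(x,y)-6 \geq 2d_Y(w,m)-6.$$
Finally, for all $w,x,y,z \in X$, Lemma~\ref{lem:Thin} and \eqref{eq:Product} give
\begin{align*}
(x|y)_w &\geq d_Y(w,I(x,y))-3 \\
&\geq \min\{ d_Y(w,I(x,z)), d_Y(w,I(y,z)) \}-4 \\
&\geq \min \{ (x|z)_w,(z|y)_w \} - 6. \qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Special}}\label{section:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Special}.]
Clearly, (ii) implies both (i) and (iii). By Lemma~\ref{lem:Embedding}, (iii) implies (iv), and each of (i) and (iv) provides a regular map $\Lamp \to G$. So each of (i) and (iv) implies (v), by Fact~\ref{fact:Regular} and Theorem~\ref{thm:Lamp}. The implication $(v) \Rightarrow (vi)$ is immediate, and $(vi) \Rightarrow (ii)$ is Proposition~\ref{prop:Lin}.
\end{proof}

\end{document}
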